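# Exact Bandgap of Carbon Nanotubes: Arbitrary Chirality and Finite Strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the $\pi$ electron bandgap of a uniformly deformed $(n,m)$ nanotube without expanding in strain or inverse diameter. The band edges follow from one explicit monotone equation. We prove (i) a sharp error bound for the Dirac cone approximation and a sharp ceiling on the gap at finite deformation, (ii) closed formulas for the uniaxial and torsional slopes, which depend on the tube only through its chiral angle, gap and value of $(n-m)\bmod 3$, (iii) that the $(n-m)\bmod 3$ sign rule is exact for every semiconducting tube wider than $(2,0)$, and (iv) that at fixed radius the gap of a non-armchair tube is a strict sawtooth over a wide range of uniaxial strain. The Yang–Han formula is the zero-gap limit of (ii). Near the armchair direction its relative error need not vanish with increasing diameter.

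## I. Introduction

The bandgap of a carbon nanotube depends on its chirality [1] and can be tuned mechanically [2–4]. Yang, Anantram, Han and Lu [5] minimized the $\pi$ bands of strained tubes. They observed that the slope of gap versus strain is nearly a function of chiral angle alone, that its sign follows $(n-m)\bmod 3$, and that it reverses when another subband becomes lowest. Yang and Han [6] explained these observations by shifting a linear Dirac cone. For a semiconducting tube with $n-m\equiv p=\pm1 \pmod 3$, their result is

$$
\frac{dE_g}{d\sigma}\simeq 3p\,t_0(1+\nu)\sin3\theta,\qquad \frac{dE_g}{d\gamma}\simeq-3p\,t_0\cos3\theta . \tag{1}
$$

Here $\sigma$ is the axial strain, $\gamma$ the shear, $\nu$ the Poisson ratio and $t_0$ the hopping parameter. The angle $\theta$ is measured from the armchair direction, and the sign of $\gamma$ follows Ref. 5. Later work added curvature [7], sublattice relaxation [8] and bending [9], again by shifting the cone. Ref. 10 treated curvature-modified hoppings by transfer matrices, and Ref. 11 analyzed trigonal warping in unstrained tubes. To our knowledge, the gap of a deformed tube has been solved exactly only for zigzag and armchair chiralities [2,5].

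Two other lines of work are related. The Dirac points of a sheet with unequal hoppings are determined by the triangle with those hoppings as sides [12]. This locates the gap closings, in analogy with Bohl's theorem on trinomials [13], but does not give the gap between them. That gap is the minimum modulus of a trigonometric trinomial. Neuwirth [14] analyzed the *maximum* modulus, also by reducing the phases to a single invariant.

In this paper we determine the gap for all chiralities and derive rigorous forms of the three observations of Ref. 5. Section II gives the solution, Sec. III its consequences and Sec. IV the conclusions. Three calculations are deferred to the Appendix.

## II. Method

Let $n\ge m\ge0$, $c_h=\sqrt{n^2+nm+m^2}$ and $\sin\theta=(n-m)/2c_h$. We label the bonds as in Ref. 5. Before deformation they make angles

$$
\vartheta_1=-\theta,\qquad \vartheta_2=\tfrac{2\pi}{3}-\theta,\qquad \vartheta_3=-\tfrac{2\pi}{3}-\theta
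$$

with the circumference. The chiral vector is $b_1\vec r_1-b_2\vec r_2-b_3\vec r_3$, where

$$
(b_1,b_2,b_3)=(n+m,\,m,\,n),\qquad |\cos\vartheta_j|=\sqrt3\,b_j/2c_h .
$$

A uniform deformation enters only through three hoppings $t_j>0$, which we leave arbitrary for now. Put $\alpha=(\vec k\cdot\vec r_1,-\vec k\cdot\vec r_2,-\vec k\cdot\vec r_3)$. The bands are $\pm|f|$, and

$$
E_g=2\min_{\Phi\in2\pi\mathbb Z}|f|,\qquad f=t_1e^{i\alpha_1}+t_2e^{-i\alpha_2}+t_3e^{-i\alpha_3},\qquad \Phi=\sum_j b_j\alpha_j . \tag{2}
$$

Adding a multiple of $(1,-1,-1)$ to $\alpha$ changes only the phase of $f$, because $b_1=b_2+b_3$. We may therefore treat the $\alpha_j$ as independent variables and choose this phase freely.

At a stationary point of $|f|$ with $f\neq0$ and $\Phi$ fixed, choose $f=E$ real. A Lagrange multiplier $s$ then gives

$$
\boxed{\;t_j\sin\alpha_j=s\,b_j\quad(j=1,2,3),\qquad E=\sum_j t_j\cos\alpha_j .\;} \tag{3}
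$$

If $f=0$, the same equations follow by choosing the phase so that $V=nt_2e^{-i\alpha_2}-mt_3e^{-i\alpha_3}$ is real. Conversely, Eq. (3) implies $f=E$. Using $\alpha\to-\alpha$, we take $s\ge0$ and $\alpha_j\in[0,\pi]$. For all positive hoppings, $E_g/2$ is thus the least $|E|$ among the solutions of Eq. (3) with $\Phi\in2\pi\mathbb Z$.

It remains to identify the relevant solution. Define

$$
E_v=t_1+t_2+t_3-2\max_j t_j ,
$$

and assume from now on that $E_v>0$. Then $E_v$ is the lowest van Hove energy of the sheet, and it equals $t_0$ at zero strain. The $t_j$ form a triangle. Let $A$ be its area and $\omega_j$ the angle opposite $t_j$, and put

$$
L^2=n^2t_2^2+m^2t_3^2+2nm\,t_2t_3\cos\omega_1,\qquad s_0=\frac{2A}{L},\qquad \Phi_D=(n+m)\pi+n\omega_2-m\omega_3 . \tag{4}
$$

**Theorem 1.** *Up to the mirror map $\alpha_j\to\pi-\alpha_j$, the solutions of Eq. (3) with $|E|<E_v$ form a single arc. On it $E=\mathcal E(\Phi)$, where $\mathcal E$ is analytic and strictly decreasing, maps an open interval $I$ onto $(-E_v,E_v)$, and vanishes at $\Phi_D$. It satisfies*

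$$
d\mathcal E=\sum_j\cos\alpha_j\,dt_j-s\,d\Phi . \tag{5}
$$

*With $q=\lfloor\Phi_D/2\pi\rfloor$, the gap is*

$$
E_g=2\min\{\mathcal E(2\pi q),\,-\mathcal E(2\pi q+2\pi)\}. \tag{6}
$$

*An argument outside $I$ is omitted. Both arguments lie outside $I$ only if $E_g\ge2E_v$.*

*Proof.* Write $x_j=t_j\cos\alpha_j$ and

$$
D_r=\sum_j b_j^{\,r+1}(x_kx_l)^r,\qquad \{j,k,l\}=\{1,2,3\}.
$$

The main step, proved in the Appendix, is that every solution with $|E|<E_v$ has

$$
s>0,\qquad D_1<0,\qquad D_3<0 . \tag{7}
$$

The Jacobian of $(t_j\sin\alpha_j-sb_j,\;E)$ with respect to $(\alpha,s)$ is $-sD_1\ne0$. Also $0<\alpha_j<\pi$ unless $b_j=0$, in which case $\alpha_j$ is locally constant. So $E$ is a local analytic coordinate on these solutions. The full solution set is compact, and hence $E$ is a covering map onto $(-E_v,E_v)$. The number of arcs therefore equals the number of solutions with $E=0$.

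At $E=0$ the three terms of $f$ close into a triangle, which has two orientations:

$$
\alpha_1+\alpha_2=\pi\mp\omega_3,\qquad \alpha_1+\alpha_3=\pi\pm\omega_2 .
$$

For each, the conditions that $V$ be real and $s>0$ fix the phase uniquely. The mirror map exchanges the two solutions. It sends $(E,\Phi)$ to $(-E,\,2\pi(n+m)-\Phi)$, so both arcs give the same allowed values of $|E|$.

Take the upper signs, for which $\Phi=\Phi_D$. We have $|V|=L$ and $2A=t_2t_3\sin(\alpha_3-\alpha_2)=sV$. Hence $V=L$ and $s=s_0$. Projecting the three terms of $f$ on $V$ gives the angles $\alpha_j^0$ at this point:

$$
\cos\alpha_1^0=\frac{mt_3\cos\omega_2-nt_2\cos\omega_3}{L},\quad
\cos\alpha_2^0=\frac{nt_2+mt_3\cos\omega_1}{L},\quad
\cos\alpha_3^0=-\frac{mt_3+nt_2\cos\omega_1}{L}. \tag{8}
$$

Differentiating $E$ and using Eq. (3) gives Eq. (5), so $d\mathcal E/d\Phi=-s<0$. The least allowed $|\mathcal E|$ is then found at a multiple of $2\pi$ adjacent to $\Phi_D$. ∎

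The arc is explicit. Choose an index $j_0$ minimizing $t_j/b_j$. If another $x_j$ vanished, then $s=t_j/b_j\ge t_{j_0}/b_{j_0}\ge s$ would force $x_{j_0}=0$ and $D_1=0$. The other two cosines therefore keep the signs $\epsilon_j$ given by Eq. (8). With $\chi=\alpha_{j_0}$,

$$
s=\frac{t_{j_0}}{b_{j_0}}\sin\chi,\qquad \alpha_j=\arccos\!\Big(\epsilon_j\sqrt{1-s^2b_j^2/t_j^2}\Big)\quad(j\ne j_0). \tag{9}
$$

The arc is the interval of $\chi$ around $\alpha^0_{j_0}$ on which $|E|<E_v$. Since $\chi$ determines the point on the arc, $E$ and $\Phi$ are monotone in $\chi$. Each band edge is obtained from the scalar equation $\Phi(\chi)=2\pi q$. The size of the translational unit cell, which can diverge under torsion, plays no role.

## III. Results and Discussion

### A. Arbitrary deformation

The cone approximation to the gap, using the exact Dirac point and velocity of the deformed sheet, is

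$$
\Delta=2s_0\,\mathrm{dist}(\Phi_D,2\pi\mathbb Z).
$$

Call a *kink* a deformation at which the two entries of Eq. (6) are equal. This is the exact condition for the change of subband found in Ref. 5.

**Theorem 2.** *For every chirality and all hoppings with $E_v>0$:*

*(a) Along the arc, $s^2$ is a strictly concave function of $E$.*

*(b) If $E_g<2E_v$, then $|E_g-\Delta|\le\Delta^2/8E_v$.*

*(c) If $\pi s_0<E_v$, then $E_g<2\pi s_0=4\pi A/L$. At a kink, also $E_g\ge2\pi s_0\,(1-\pi s_0/4E_v)$.*

*Proof.* Put $u=s^2$. From $x_j^2=t_j^2-ub_j^2$ and $E=\sum_j x_j$,

$$
\frac{du}{dE}=-\frac{2x_1x_2x_3}{D_1},\qquad \frac{d^2u}{dE^2}=-\frac{2D_3}{D_1^3}. \tag{10}
$$

These formulas extend by continuity to the point, if any, where $x_{j_0}=0$. Equation (7) now gives (a).

Since $u$ is concave and positive, $u(E)\ge s_0^2(1-|E|/E_v)$. Also $u(E)+u(-E)\le2s_0^2$, so

$$
|u(E)-s_0^2|\le s_0^2|E|/E_v .
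$$

Let $y=s_0|\Phi-\Phi_D|$. Integrating $|d\Phi|=|dE|/s$ gives

$$
2E_v\big(\sqrt{1+|E|/E_v}-1\big)\le y\le2E_v\big(1-\sqrt{1-|E|/E_v}\big).
$$

Thus, on the arc,

$$
y<2E_v,\qquad y-\frac{y^2}{4E_v}\le|\mathcal E|\le y+\frac{y^2}{4E_v}. \tag{11}
$$

Moreover, $I$ contains every $\Phi$ with $y+y^2/4E_v<E_v$.

The lower bound in Eq. (11) increases with $y$, and every allowed $\Phi$ has $y\ge\Delta/2$. This gives the lower half of (b). For the upper half, apply Eq. (11) to the allowed $\Phi$ nearest $\Phi_D$. If that value is not in $I$, the upper bound is at least $E_v>E_g/2$ anyway.

By (a), $1/s$ is strictly convex in $E$. Hence

$$
\int_{-\pi s_0}^{\pi s_0}\frac{dE}{s}>2\pi .
$$

The interval of $\Phi$ on which $|\mathcal E|<\pi s_0$ therefore contains a multiple of $2\pi$, so $E_g<2\pi s_0$. At a kink, one of the two subbands has $y\ge\pi s_0$, and Eq. (11) completes (c). ∎

Since $s_0\le t_1/(n+m)$, the condition $\pi t_1/(n+m)<E_v$ is enough to ensure that Eq. (6) gives the gap. For wide tubes every kink approaches the ceiling $4\pi A/L$, so its constant is optimal.

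The constant $1/8$ is also optimal. Take a zigzag tube with $t_1=t_3=t<t_2<2t$, for which $4n^2u=4t^2-(t_2-E)^2$. Let $n\to\infty$ with $\mathrm{dist}(\Phi_D,2\pi\mathbb Z)$ bounded away from $0$ and $\pi$. Expansion in $E$ gives

$$
\frac{8E_v|E_g-\Delta|}{\Delta^2}\to\frac{2t_2}{2t+t_2},
$$

which approaches $1$ as $t_2\to2t$.

### B. Small uniaxial and torsional strain

We now take $t_j=t_0(r_0/r_j)^\beta$ with $\beta>0$, and deform the bonds affinely. Ref. 5 and Eq. (1) use $\beta=2$. To first order,

$$
\delta t_j=-\beta t_0\big\{\sigma[(1+\nu)\sin^2\vartheta_j-\nu]+\gamma\sin\vartheta_j\cos\vartheta_j\big\}. \tag{12}
$$

**Theorem 3.** *Consider any tube with $n-m\equiv p=\pm1\pmod 3$, other than $(1,0)$ and $(2,0)$. Let $E_g$ be its unstrained gap, let $\mu=-pE_g/6t_0$, and let $w$ be the largest root of*

$$
w^3-(1+3\mu^2)\,w+2\mu(1-\mu^2)\sin3\theta=0 . \tag{13}
$$

*The slopes at zero strain are exactly*

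$$
\frac{dE_g}{d\sigma}=\beta\nu E_g+\frac32\,p\beta t_0(1+\nu)\,\frac{(1-\mu^2)\sin3\theta}{w}, \tag{14}
$$

$$
\frac{dE_g}{d\gamma}=-\frac32\,p\beta t_0\,\frac{w^2\cos3\theta}{w-2\mu\sin3\theta}. \tag{15}
$$

*For $-0.3\le\nu\le1$, the uniaxial slope has sign $p$. The torsional slope has sign $-p$, except that it vanishes for zigzag tubes.*

*Proof.* Set $t_0=1$. Then $E_v=1$, $s_0=\sqrt3/2c_h$ and $\Phi_D=2\pi(2n+m)/3$. The nearest allowed value is $\Phi=\Phi_D+2\pi p/3$, where $\mathcal E$ has sign $-p$. Since $c_h^2\ge7$, it has

$$
y=\frac{\pi}{\sqrt3\,c_h}<0.686 .
$$

It lies in $I$ because $y+y^2/4<1$. The allowed value on the other side has $2y$ in place of $y$. Since $2y-y^2>y+y^2/4$, Eq. (11) shows that it does not set the gap. These inequalities are strict and persist under small strain. Hence $E_g=-2p\mathcal E$ near zero strain, and $\mu=\mathcal E/3$ at zero strain.

The Appendix shows that $|w-1|\le|\mu|<1/3$ and

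$$
R\equiv\sum_jx_j\sin^2\vartheta_j=\frac{3(1-\mu^2)\sin3\theta}{4w},\qquad
\sum_jx_j\sin\vartheta_j\cos\vartheta_j=-\frac{3w^2\cos3\theta}{4(w-2\mu\sin3\theta)} . \tag{16}
$$

Equations (5) and (12) then give Eqs. (14) and (15). The torsional sign follows from $w>2|\mu|$.

For the uniaxial sign, write

$$
p\,\frac{dE_g}{d\sigma}=2\beta\big[(1+\nu)R+p\nu|\mathcal E|\big],\qquad R\ge\tfrac34(1-|\mu|)\sin3\theta>0 .
$$

Only $p\nu<0$ needs attention. We use $\sin3\theta=3\sin\theta-4\sin^3\theta$, which increases with $\theta$ on $[0,\pi/6]$.

*Case $p=-1$, $0<\nu\le1$.* Here $c_h^2\ge13$ and $\sin\theta\ge1/c_h$, so $\sin3\theta\ge35/(13c_h)$. Equation (11) gives $|\mathcal E|<2.1/c_h$. Therefore $R>\frac12\sin3\theta>\frac12|\mathcal E|$, which suffices.

*Case $p=1$, $-0.3\le\nu<0$.* At $E=0$, Eq. (8) gives $x_j=\sin\vartheta_j$, so $x_1x_2x_3\ge0$. Equation (10) and concavity imply $s\le s_0$ for $E<0$, whence $|\mathcal E|\le y$. Also $\sin\theta\ge1/(2c_h)$ gives $\sin3\theta\ge10/(7c_h)$. Thus $R>0.82/c_h>\frac37y$. This suffices because $|\nu|/(1+\nu)\le3/7$. ∎

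Theorem 3 makes the near universality reported in Ref. 5 exact: all dependence on diameter enters through the measurable gap. For $\mu\to0$ we have $w\to1$, and Eq. (1) is recovered. For a zigzag tube $w=1-\mu$, and Eq. (14) agrees with direct differentiation of $2|t_2-2t_1\cos(\pi q/n)|$.

The correction to Eq. (1) need not be relatively small in wide tubes. Fix $n-m$ and let $n\to\infty$. Both $E_g$ and $\sin3\theta$ are then of order $1/c_h$, and for $\beta=2$,

$$
\frac{\text{exact uniaxial slope}}{\text{slope from Eq. (1)}}\;\longrightarrow\;1+\frac{8\pi}{9\sqrt3}\,\frac{p\,\nu}{(1+\nu)(n-m)} . \tag{17}
$$

For $\nu=0.2$, the exact slope of a wide $(n,n-1)$ tube is 27% larger than Eq. (1) predicts. This is why the sign rule cannot be deduced from Eq. (1) alone. Some lower limit on $\nu$ is necessary, since Eq. (17) turns negative for $n-m=1$ and $-1<\nu<-9\sqrt3/(8\pi+9\sqrt3)\approx-0.383$.

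### C. Finite uniaxial strain

Let the tube be stretched by a factor $\lambda_t$ along its axis and $\lambda_c$ around its circumference. Then

$$
t_j=t_c\,(1+\eta\sin^2\vartheta_j)^{-\beta/2},\qquad t_c=t_0\lambda_c^{-\beta},\qquad \eta=(\lambda_t/\lambda_c)^2-1 .
$$

The ratio $E_g/t_c$ depends on the deformation only through $\eta$, whatever the Poisson contraction. At fixed radius, $t_c=t_0$.

**Theorem 4.** *Consider a non-armchair tube. Let $J\subset(-1,\,4/(3\beta+3)]$ be an interval of $\eta$ that contains $0$ and on which $\pi s_0<E_v$. Then $\Phi_D$, and $\mathcal E(\Phi)/t_c$ at each fixed $\Phi\in I$, decrease strictly with $\eta$.*

*The ratio $E_g/t_c$ vanishes exactly when $\Phi_D\in2\pi\mathbb Z$. Between consecutive zeros it rises strictly to a single kink and then falls strictly. Zeros and kinks are its only local extrema inside $J$.*

*For $\beta=2$ and $n+m\ge7$, one may take $J=[-1/3,4/9]$, which includes $0.82\le\lambda_t/\lambda_c\le1.20$.*

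*Proof.* Use units with $t_c=1$. The Appendix proves that $\partial\mathcal E/\partial\eta<0$ along the whole arc. Since $\partial\mathcal E/\partial\Phi<0$, the zero $\Phi_D$ decreases too.

By Theorem 2(c), $E_g<2E_v$ throughout $J$. Wherever it is positive, the continuous function $E_g/2$ is therefore locally one entry of Eq. (6), or the minimum of both. The first entry decreases strictly and the second increases strictly. So $E_g$ has no positive local minimum, and every local maximum is a kink. There is then exactly one kink between consecutive zeros.

Now let $\beta=2$. For $0\le\eta\le4/9$, the largest hopping is $t_1\le1$. Convexity and $\sin^2\vartheta_2+\sin^2\vartheta_3\le3/2$ give $t_2+t_3\ge2/(1+3\eta/4)\ge3/2$. For $-1/3\le\eta\le0$, we have $1\le t_1\le t_3\le t_2\le3/2$. In both cases $E_v\ge t_1/2>\pi t_1/7\ge\pi s_0$. ∎

This proves, at finite strain and finite diameter, the zigzag pattern that Ref. 6 obtained from a linear cone. Its zeros are given by Eq. (4), and the height of each peak is bracketed by Theorem 2(c).

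### D. Beyond one orbital

Theorems 1 and 2 hold for arbitrary $t_j$ satisfying their hypotheses. They therefore cover combined tension and torsion, any hopping law, and any curvature or sublattice relaxation correction that acts through the three hoppings. Theorems 3 and 4 use the affine power law.

We have not treated $\sigma$–$\pi$ hybridization, which dominates in very narrow tubes [9], more distant hoppings, or interactions. Theorem 4 makes no claim about finite torsion. If $E_g\ge2E_v$, as can happen when the Dirac points are about to merge, Eq. (3) still determines the gap, but we have not identified the minimizing branch.

## IV. Conclusions

The $\pi$ electron gap of a uniformly deformed nanotube of any chirality is determined by Eq. (3). Below the van Hove energy, the solution reduces to one monotone scalar equation. Concavity of $s^2$ along this solution gives the optimal error bound $\Delta^2/8E_v$ for the cone approximation and the optimal ceiling $4\pi A/L$ on the gap. Equations (14) and (15) replace the Yang–Han slopes by exact formulas and establish the $(n-m)\bmod 3$ rule. Under finite uniaxial strain, the gap in units of $t_c$ has exactly one kink between successive closings.

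## V. Appendix

*Proof of Eq. (7):* If $s=0$, then $|E|=|\pm t_1\pm t_2\pm t_3|\ge E_v$. So $s>0$. The mirror map reverses every $x_j$ and leaves $D_r$ unchanged. Since $|E|<t_2+t_3-t_1$, both the solution and its mirror image satisfy

$$
t_1+x_1<(t_2-x_2)+(t_3-x_3). \tag{A1}
$$

If $x_j\ge0$, the identity $t_j^2-x_j^2=s^2b_j^2$ gives

$$
t_j-x_j\le sb_j\le t_j+x_j . \tag{A2}
$$

As $b_1=b_2+b_3$, Eqs. (A1) and (A2) rule out all three $x_j\ge0$. The mirror map rules out all three $x_j\le0$. Thus one is positive and one is negative. If the third, $x_j$, is zero, then $b_j>0$ and $D_r=b_j^{r+1}(x_kx_l)^r<0$ for $r=1,3$.

Otherwise, use the mirror map to make exactly one $x_j$ negative, and put $v_j=b_j/x_j$. Since

$$
D_r=(x_1x_2x_3)^r\sum_jb_jv_j^r ,
$$

we must show that the sum is positive.

Suppose first that $x_1<0$. We have $t_j-|x_j|=sb_j\,h(s|v_j|)$, where $h(z)=z/(1+\sqrt{1+z^2})$ is increasing and concave for $z\ge0$. Put $\bar v=(b_2v_2+b_3v_3)/b_1$. Equation (A1) and Jensen's inequality give

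$$
b_1h(s|v_1|)<b_2h(sv_2)+b_3h(sv_3)\le b_1h(s\bar v).
$$

Hence $|v_1|<\bar v$, and convexity gives $b_1|v_1|^r<b_2v_2^r+b_3v_3^r$.

Suppose instead that $x_k<0$, with $\{k,l\}=\{2,3\}$. If $b_k=0$, the sum is positive. Otherwise Eq. (A2) gives $t_l-x_l\le(b_l/b_1)(t_1+x_1)$, and Eq. (A1) implies

$$
\frac{t_1+x_1}{b_1}<\frac{t_k+|x_k|}{b_k}.
$$

Now $(t_j+|x_j|)/b_j=\sqrt{s^2+v_j^{-2}}+|v_j|^{-1}$ decreases with $|v_j|$. So $|v_k|<v_1$. Since $b_k\le b_1$, we obtain $b_k|v_k|^r<b_1v_1^r$. ∎

*Proof of Eq. (16):* Set $t_j=1$ and $S=2c_hs/\sqrt3$, so that $x_j^2+S^2\cos^2\vartheta_j=1$. The triples $(1)$, $(\cos\vartheta_j)$ and $(\sin\vartheta_j)$ form an orthogonal basis of $\mathbb R^3$. Write

$$
x_j=\mu+\xi\cos\vartheta_j+w\sin\vartheta_j,\qquad \mu=E/3 .
$$

At $E=0$, Eq. (8) gives $\xi=0$ and $w=1$. Because $3\vartheta_j\equiv-3\theta\pmod{2\pi}$,

$$
\cos2\vartheta_j=\cos(\vartheta_j+3\theta),\qquad \sin2\vartheta_j=-\sin(\vartheta_j+3\theta).
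$$

The constant component of $x_j^2+S^2\cos^2\vartheta_j=1$ is $S^2=2-2\mu^2-\xi^2-w^2$. Using it, the other two components become

$$
1-\mu^2-w^2=2\mu(w\sin3\theta-\xi\cos3\theta),\qquad \xi(w-2\mu\sin3\theta)=2\mu w\cos3\theta . \tag{A3}
$$

Multiplying the first equation by $w-2\mu\sin3\theta$ and substituting the second gives Eq. (13).

For $|\mu|<1/3$, this cubic is nonpositive at $1-|\mu|$, nonnegative at $1+|\mu|$, and has positive derivative for $w\ge1-|\mu|$. Its largest root is therefore simple and lies between these two points. By continuity from $\mu=0$, it is our $w$.

Orthogonality gives

$$
\sum_jx_j\sin^2\vartheta_j=\tfrac34(2\mu+w\sin3\theta-\xi\cos3\theta),\qquad
\sum_jx_j\sin\vartheta_j\cos\vartheta_j=-\tfrac34(\xi\sin3\theta+w\cos3\theta).
$$

By Eq. (A3), the first bracket equals $(1+3\mu^2-w^2)/2\mu$ for $\mu\ne0$. By Eq. (13), this is $(1-\mu^2)\sin3\theta/w$. Eliminating $\xi$ from the second bracket completes Eq. (16). ∎

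*Monotonicity under uniaxial strain:* Set $t_c=1$, $g_j=\sin^2\vartheta_j$ and $\rho_j=1+\eta g_j$, and define $S$ as above. For $\theta>0$,

$$
0<g_1\le\tfrac14\le g_3<\tfrac34<g_2,\qquad \sqrt{g_2}=\sqrt{g_1}+\sqrt{g_3},\qquad g_2+g_3\le\tfrac32 .
$$

Equation (5) gives

$$
\frac{\partial\mathcal E}{\partial\eta}=-\frac\beta2\sum_j\frac{x_jg_j}{\rho_j}=-\frac\beta2\sum_j\mathrm{sgn}(x_j)\sqrt{g_jZ_j}, \tag{A4}
$$

where

$$
Z_j=\frac{g_jx_j^2}{\rho_j^2}=G(g_j)-S^2\,\frac{g_j(1-g_j)}{\rho_j^2},\qquad G(g)=\frac{g}{(1+\eta g)^{\beta+2}} .
$$

It is enough to prove $Z_2>Z_1$ and $Z_2>Z_3$. The $j=2$ term then exceeds the other two combined in magnitude, so the sum never vanishes. The set $\{(\eta,E):\eta\in J,\ |E|<E_v\}$ is connected, and $x_2>0$ at $\eta=E=0$. The sum is therefore positive throughout.

For $\eta\le0$, both $g_j/\rho_j^2$ and $x_j^2=\rho_j^{-\beta}-S^2(1-g_j)$ increase strictly with $g_j$. This proves the two inequalities.

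For $0<\eta\le4/(3\beta+3)$,

$$
(\ln G)'=\frac{1-(\beta+1)\eta g}{g(1+\eta g)}\ge0\qquad\text{for }0<g\le\tfrac34 .
$$

This derivative is strictly convex on $(0,1]$. Indeed, its second derivative is $2g^{-3}\,[1-(\beta+2)(\eta g/(1+\eta g))^3]$, and

$$
(\beta+2)\Big(\frac{\eta g}{1+\eta g}\Big)^3\le\frac{64(\beta+2)}{(3\beta+7)^3}<1 .
$$

Its average over $[g_3,g_2]$ thus exceeds its value at the midpoint, which is nonnegative. Hence $G(g_2)>G(g_3)\ge G(g_1)$. Together with $g_2(1-g_2)\le3/16\le g_3(1-g_3)$ and $\rho_2>\rho_3$, this gives $Z_2>Z_3$.

Finally, $Z_2-Z_1$ is affine in $s^2$, which lies in $[0,t_1^2/b_1^2]$. It is positive at $s=0$. At $s=t_1/b_1$ we have $Z_1=0$, while $Z_2>0$ because

$$
\frac{t_2}{t_1}\ge(1+\eta)^{-\beta/2}>e^{-2/3}>\frac12\ge\frac{b_2}{b_1}.
$$

So $Z_2>Z_1$ on the whole interval. ∎
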